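\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amssymb, xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\rajcode}{\mathsf{rajcode}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\Hole}{\mathsf{Hole}}
\newcommand{\Anti}{\mathsf{Anti}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\RSK}{\mathsf{RSK}}
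\newcommand{\inv}{\mathsf{inv}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\definition}[1]{{\color{darkred}\emph{#1}}}

\title[Constructing all top pipedreams]{Constructing all top pipedreams of double Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chou and Yu used ladder moves to construct one pipedream of a permutation $w$ with as many crossings as possible. We give a closed formula for this pipedream and extend it to all pipedreams of $w$ with that many crossings. They are in explicit bijection with pairs of tableaux whose right keys are prescribed by the increasing subsequences of $w$. Consequently, the top degree component of every double Grothendieck polynomial is, up to sign and a monomial, a product of two Demazure atoms in the inverted variables. We also show how to read the permutation of an arbitrary pipedream from the right keys of its RSK tableaux.
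\end{abstract}
\maketitle

\section{Introduction}
\label{S: Intro}

Each permutation $w \in S_n$ determines a matrix Schubert variety $X_w$, whose K-polynomial is given by the Grothendieck polynomial $\fG_w(\x)$~\cite{KM}. One obtains the Castelnuovo--Mumford regularity of $X_w$ by subtracting the number of inversions of $w$ from $\deg \fG_w(\x)$. This has led to much work on the top degree components of $\fG_w(\x)$ and of the double Grothendieck polynomial $\fG_w(\x,\y)$ (see for instance~\cite{DMS, Haf, PY, PSW}).

Let $\lev(w)_i$ be the largest length of an increasing subsequence of $w$ that starts at position $i$, and let $\rajcode(w)_i := n+1-i-\lev(w)_i$. Pechenik, Speyer and Weigandt proved the following.

\begin{thm}[{\cite[Theorem 1.4]{PSW}}]
\label{T: PSW}
The top degree component of $\fG_w(\x,\y)$ is a polynomial in $\x$ times a polynomial in $\y$. For term orders with $x_n > \cdots > x_1$ and $y_n > \cdots > y_1$, its leading term is $\pm x^{\rajcode(w)} y^{\rajcode(w^{-1})}$.
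\end{thm}

The polynomial $\fG_w(\x,\y)$ is a sum over the set $\PD(w)$ of pipedreams of $w$. Its top degree component comes from the elements of $\PD(w)$ with the most crossings, which we call \definition{top pipedreams}. The one that contributes the leading term is called the \definition{maximal pipedream}. Answering a question in~\cite[Remark 7.2]{PSW}, Chou and Yu~\cite[Theorem 1.2]{CY} constructed the maximal pipedream by an iterative algorithm of ladder moves. Han and Sun~\cite{HS} recently constructed its bumpless analogue.

These two constructions account for a single monomial. Models for the entire top degree component of $\fG_w(\x)$ are known for vexillary $w$~\cite{Haf} and for inverse fireworks $w$~\cite{CY2}, and the latter case determines the component for every $w$ up to a scalar. For recent results on supports, see~\cite{CR, NW}. To our knowledge, the top pipedreams of a general permutation have not been described. We construct all of them by one formula, which involves no moves.

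A \definition{hole} of a pipedream is a cell of the staircase $\{(i,j) : i+j \leq n+1\}$ that does not carry a crossing. For $I = \{i_1 < \cdots < i_d\}$ and $J = \{j_1 < \cdots < j_d\}$, put
$$
\Anti(I,J) := \{(i_1,j_d), (i_2,j_{d-1}), \dots, (i_d,j_1)\}.
$$
For a weak composition $\alpha \in \Z_{\geq 0}^n$ and $m \geq 1$, let $R_m(\alpha) := \{i : \alpha_i \geq m\}$. We abbreviate $R_m(\lev(w))$ to $R_m(w)$.

\begin{thm}
\label{T: Maximal}
For $w \in S_n$, the set of holes of the maximal pipedream of $w$ is
$$
\bigsqcup_{m \geq 1} \Anti\big(R_m(w), R_m(w^{-1})\big).
$$
\end{thm}

\begin{exa}
Let $w = 4617352$. Then $\lev(w) = (3,2,3,1,2,1,1)$ and $\lev(w^{-1}) = (3,1,2,3,1,2,1)$. The holes form the three sets
$$
\Anti([7],[7]), \qquad \Anti(\{1,2,3,5\},\{1,3,4,6\}), \qquad \Anti(\{1,3\},\{1,4\}).
$$
Writing $m$ for a hole in the $m\textsuperscript{th}$ set and $+$ for a crossing, we obtain
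$$
\begin{array}{ccccccc}
+&+&+&3&+&2&1\\
+&+&+&2&+&1\\
3&+&2&+&1\\
+&+&+&1\\
2&+&1\\
+&1\\
1
\end{array}
$$
\end{exa}

The other top pipedreams arise when the sets $R_m$ are allowed to vary. Let $A = (A_1, A_2, \dots)$ be a sequence of subsets of $[n]$, almost all empty. Its \definition{word} lists $A_1, A_2, \dots$ in turn, each in increasing order. Let $\kappa_m(A;i)$ be the largest length of a strictly increasing subsequence with letters at most $i$ in the word of $(A_m, A_{m+1}, \dots)$. Define
$$
\Tab(\alpha) := \big\{A : |A_m| = |R_m(\alpha)| \text{ and } \kappa_m(A;i) = |R_m(\alpha) \cap [i]| \text{ for all } m, i\big\}.
$$
We will see that, after reversing the alphabet, these are the sequences of columns of the semistandard tableaux with a given right key. Our main result is the following.

\begin{thm}
\label{T: Top}
Let $w \in S_n$. For any $A \in \Tab(\lev(w))$ and $B \in \Tab(\lev(w^{-1}))$, the sets $\Anti(A_m,B_m)$ are pairwise disjoint, and their union is the set of holes of a top pipedream $P(A,B)$ of $w$. Every top pipedream of $w$ equals $P(A,B)$ for exactly one such pair.
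\end{thm}

\begin{exa}
\label{E: Top}
Let $w = w^{-1} = 15342$, so $\lev(w) = (3,1,2,1,1)$. The set $\Tab(\lev(w))$ consists of $([5],\{1,3\},\{1\})$ and $([5],\{2,3\},\{1\})$. Hence $w$ has four top pipedreams:
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccc} 3&+&2&+&1\\ +&+&+&1\\ 2&+&1\\ +&1\\ 1 \end{array}
\qquad
\begin{array}{ccccc} 3&+&2&+&1\\ +&+&+&1\\ +&2&1\\ +&1\\ 1 \end{array}
\qquad
\begin{array}{ccccc} 3&+&+&+&1\\ +&+&2&1\\ 2&+&1\\ +&1\\ 1 \end{array}
\qquad
\begin{array}{ccccc} 3&+&+&+&1\\ +&+&2&1\\ +&2&1\\ +&1\\ 1 \end{array}
$$
\end{exa}

The row weight of $P(A,B)$ depends only on $A$, and the column weight only on $B$. This explains the factorization in Theorem~\ref{T: PSW} bijectively and identifies the factors. Let $\fA_\gamma$ be the Demazure atom of Lascoux and Sch\"utzenberger~\cite{LS}, and set
$$
F_\alpha(\x) := x_1^n x_2^{n-1} \cdots x_n \cdot \fA_{(\alpha_n, \dots, \alpha_1)}(x_n^{-1}, \dots, x_1^{-1}).
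$$

\begin{cor}
\label{C: Atom}
Up to sign, the top degree components of $\fG_w(\x,\y)$ and $\fG_w(\x)$ are
$$
F_{\lev(w)}(\x)\, F_{\lev(w^{-1})}(\y) \qquad \text{and} \qquad |\Tab(\lev(w^{-1}))| \cdot F_{\lev(w)}(\x).
$$
Every Demazure atom occurs in this way, up to a monomial factor and a shift of the variables.
\end{cor}

Our last theorem applies to pipedreams with any number of crossings. Let $r_w(i,j)$ be the number of $t \leq i$ with $w(t) \leq j$. We write $\RSK$ for the Robinson--Schensted--Knuth correspondence in the reversed alphabet (see \S\ref{SS: Keys}).

\begin{thm}
\label{T: RSK}
Let $M$ be an $n \times n$ matrix over $\Z_{\geq 0}$ with $\RSK(M) = (A,B)$, and let $w \in S_n$. The cells of the staircase where $M$ is nonzero are the holes of a pipedream of $w$ if and only if
$$
r_w(i,j) = \max_{m \geq 1} \big(\kappa_m(A;i) + \kappa_m(B;j) - |A_m|\big) \qquad \text{for all } i,j \in [n].
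$$
\end{thm}

Lascoux~\cite{Las} and Azenhas and Emami~\cite{AE} used keys to detect when a matrix is supported on a staircase. For other Ferrers shapes, see~\cite{Las, FKM, Pen}. Theorem~\ref{T: RSK} replaces such vanishing conditions by the rank conditions of an arbitrary permutation. We derive it from the staircase case with crystal operators, following the strategy of~\cite{Las}.

In \S\ref{S: Background} we fix conventions and state the results we quote. In \S\ref{S: Recursion} we develop recursions for pipedreams and for $\kappa_m$. In \S\ref{S: Proofs} we deduce the theorems above with the help of Proposition~\ref{P: Depth}, which is proved in \S\ref{S: Proof of Prop}.

\section{Background}
\label{S: Background}

\subsection{Pipedreams and Grothendieck polynomials}

We use matrix coordinates. A \definition{pipedream} of size $n$ places a single elbow in each cell with $i+j = n+1$, and either a crossing or a bump in each cell with $i+j \leq n$. We follow the pipes from the left edge to the top edge, treating a crossing as a bump if its two pipes have already crossed. The pipedream lies in $\PD(w)$ if the pipe entering in row $i$ exits in column $w(i)$ for each $i$. This computes a Demazure product, so following the pipes from the top gives the same $w$. In particular, transposition maps $\PD(w)$ onto $\PD(w^{-1})$.

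We write $(i,j) \in P$ if $P$ has a crossing at $(i,j)$, and $\Hole(P)$ for its set of holes. By~\cite{FK, KM},
$$
\fG_w(\x,\y) = \sum_{P \in \PD(w)} (-1)^{|P| - \inv(w)} \prod_{(i,j) \in P} (x_i + y_j - x_i y_j), \qquad \fG_w(\x) = \fG_w(\x, \mathbf{0}).
$$
Up to sign, the top degree components are the sums of $\prod_{(i,j) \in P} x_i y_j$ and of $\prod_{(i,j) \in P} x_i$ over the top pipedreams.

\subsection{Levels}

The \definition{points} of $w$ are the cells $(i,w(i))$, and the \definition{level} of $(i,w(i))$ is $\lev(w)_i$. The level of a point is one more than the largest level to its southeast, where $\max \emptyset = 0$. So points of equal level run from northeast to southwest. These are the shadow lines of Viennot~\cite{Vie}, which also underlie~\cite{PSW}. Transposition preserves levels, so $R_m(w^{-1}) = w(R_m(w))$.

We write $|\alpha|$ for the sum of the entries of $\alpha$, and $c_m(\alpha;i) := |R_m(\alpha) \cap [i]|$.

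\begin{lem}
\label{L: Rank from levels}
We have $r_w(i,j) = \max_{m \geq 1} \big(c_m(\lev(w);i) + c_m(\lev(w^{-1});j) - |R_m(w)|\big)$.
\end{lem}
\begin{proof}
Let $U = [1,i] \times [1,j]$ and $V = (i,n] \times (j,n]$. The $m\textsuperscript{th}$ term is the number of points of level at least $m$ in $U$, minus the number of such points in $V$. It is therefore at most $r_w(i,j)$. Equality holds when $m-1$ is the largest level in $V$, since then all points of $U$ have level at least $m$.
\end{proof}

\subsection{Tableaux, keys and RSK}
\label{SS: Keys}

We call $A = (A_1,A_2,\dots)$ a \definition{tableau} if the substitution $t \mapsto n+1-t$ turns the sets $A_m$ into the columns of a semistandard Young tableau $T$. Equivalently, $|A_{m+1} \setminus [t]| \leq |A_m \setminus [t]|$ for all $m \geq 1$ and $t \geq 0$. We observe that
\begin{equation}
\label{EQ: Tableau}
A \text{ is a tableau} \iff \kappa_m(A;n) = |A_m| \text{ for all } m.
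\end{equation}
Indeed, a strictly increasing subsequence of the word of a tableau uses each row at most once. For the converse, consider the subsequence formed by $A_m \cap [t]$ and $A_{m+1} \setminus [t]$. In particular, the elements of $\Tab(\alpha)$ are tableaux.

Let $\key(A)$ be the weak composition $\alpha$ such that $t \mapsto n+1-t$ turns the sets $R_m(\alpha)$ into the columns of the right key of $T$. Demazure atoms are the generating functions of tableaux with a fixed right key~\cite{LS}, so
\begin{equation}
\label{EQ: Atom}
\fA_{(\alpha_n,\dots,\alpha_1)}(x_n,\dots,x_1) = \sum_{\key(A) = \alpha} \ \prod_m \prod_{i \in A_m} x_i.
\end{equation}

Fix $k \in [n-1]$. In a word, regard each $k$ as ``('' and each $k+1$ as ``)'', and match the parentheses. The unmatched ones read $(k+1)^a k^b$. The crystal operator $f_k$ changes the last unmatched $k+1$ into $k$, and is undefined if $a = 0$. The \definition{$k$-string} of the word consists of the words obtained by varying $a$ and $b$ with $a+b$ fixed. They all have the same matched pairs. The \definition{bottom} of the string is the word with $b = 0$. These notions apply to tableaux through their words, and they preserve each $|A_m|$.

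For rearrangements $\alpha, \beta$ of each other, write $\beta \preceq \alpha$ if $c_m(\beta;i) \leq c_m(\alpha;i)$ for all $m,i$. Let $s_k\alpha$ be $\alpha$ with entries $k$ and $k+1$ exchanged. The set $D(\alpha) := \{A : \key(A) \preceq \alpha\}$ is a Demazure crystal.

\begin{thm}[\cite{LS, Kas}; see also {\cite[\S5]{AE}}]
\label{T: Demazure}
If $\alpha$ is weakly increasing, the only element of $D(\alpha)$ is $(R_1(\alpha), R_2(\alpha), \dots)$. If $\alpha_k < \alpha_{k+1}$, then $D(s_k\alpha)$ consists of the tableaux $f_k^p(A)$ with $A \in D(\alpha)$ and $p \geq 0$.
\end{thm}

Let $M$ be an $n \times n$ matrix over $\Z_{\geq 0}$. Rotate it by $180^\circ$, apply the usual RSK correspondence~\cite{Ful}, and substitute $t \mapsto n+1-t$. This gives a pair $\RSK(M) = (A,B)$, where $A$ holds the row indices and $B$ holds the column indices. The map $\RSK$ is a bijection onto the pairs of tableaux with $|A_m| = |B_m|$ for all $m$, and the entries of $M$ sum to $\sum_m |A_m|$.

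The \definition{word} of $M$ reads the columns from right to left, each from bottom to top, and records $M_{ij}$ copies of $i$ at the cell $(i,j)$. Crystal operators act on matrices through their words and preserve column sums. They commute with insertion and fix the recording tableau~\cite{LLT, Las}. Thus, if $M^\circ$ and $A^\circ$ are the bottoms of the $k$-strings of $M$ and $A$, then
\begin{equation}
\label{EQ: Bicrystal}
\RSK(M^\circ) = (A^\circ, B).
\end{equation}
Finally, RSK sends the matrices supported on a staircase to the pairs in which one right key is bounded by the evacuation of the other. In our conventions, this reads as follows.

\begin{thm}[\cite{Las}, {\cite[\S4]{AE}}]
\label{T: Staircase}
Let $\RSK(M) = (A,B)$. Then $M_{ij} = 0$ whenever $i+j \leq n$ if and only if
$$
c_m(\key(A);i) + c_m(\key(B);n-i) \leq |A_m| \qquad \text{for all } m \geq 1 \text{ and } 0 \leq i \leq n.
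$$
\end{thm}

\section{Various recursions}
\label{S: Recursion}

We first describe the effect of the top row of a pipedream. Take $P \in \PD(w)$ of size $n \geq 2$, and let $h_1 < \cdots < h_s = n$ be the columns of its holes in row $1$. Deleting row $1$ leaves a pipedream $P' \in \PD(u)$ for some $u \in S_{n-1}$. We draw the points of $u$ in rows $2, \dots, n$. For $t \in [s-1]$, \definition{block} $t$ consists of the points of $u$ in the columns $h_t, \dots, h_{t+1}-1$. A \definition{record} is a point of a block that is higher than all points to its left in that block.

\begin{lem}
\label{L: Row}
The points of $w$ are obtained from those of $u$ as follows. In each block $t$, move every record right to the column of the next record, and move the last record to column $h_{t+1}$. Then add the point $(1,h_1)$.
\end{lem}
\begin{proof}
Label each pipe by the row in which it enters. Two pipes meeting in a tile have already crossed exactly when the one from the left has the larger label. So at a crossing tile, the smaller label always leaves to the right. At a hole, the pipe from the left goes up. Hence pipe $1$ exits in column $h_1$. Moreover, for $h_t \leq j < h_{t+1}$, the label leaving $(1,j)$ to the right is the smallest of those entering row $1$ from below in columns $h_t, \dots, j$. This is the stated rule.
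\end{proof}

\begin{exa}
\label{E: Row}
For the third pipedream in Example~\ref{E: Top}, we have $(h_1,h_2) = (1,5)$ and $u = 3142$. The records are $(3,1)$ and $(2,3)$. They move to $(3,3)$ and $(2,5)$, and we recover $w = 15342$.
\end{exa}

An \definition{antidiagonal} is a sequence of cells whose rows strictly increase and whose columns strictly decrease. For a set of cells $H$, let $r_H(i,j)$ be the largest size of an antidiagonal in $H \cap ([i] \times [j])$. For a matrix $M$, put $r_M := r_H$, where $H$ is the set of its nonzero cells. The next lemma is essentially the antidiagonal description of pipedreams by Knutson and Miller~\cite{KM}. We prove the form that we need.

\begin{lem}
\label{L: Antidiagonal}
Let $M$ be an $n \times n$ matrix and $w \in S_n$. The cells of the staircase where $M$ is nonzero are the holes of a pipedream of $w$ if and only if $r_M = r_w$.
\end{lem}
\begin{proof}
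We first show $r_{\Hole(P)} = r_w$ for $P \in \PD(w)$, by induction on $n$. The case $n=1$ is clear. Let $r'(i,j)$ count the points of $u$, drawn as above, in $[i] \times [j]$. Take $i \geq 1$. If $j < h_1$, both sides equal $r'(i,j)$. Otherwise, let $h$ be the largest $h_t \leq j$. The inductive hypothesis gives
$$
r_{\Hole(P)}(i,j) = \max\big(r'(i,j),\ 1 + r'(i,h-1)\big).
$$
The pipes exiting in the first $j$ columns are pipe $1$ and the pipes entering row $1$ from below in these columns, except for the one with the smallest label among columns $h, \dots, j$. (For $j = n$ there is no exception.) So $r_w(i,j)$ is $r'(i,j)$ if $r'(i,j) > r'(i,h-1)$, and is $r'(i,j)+1$ otherwise. The two values agree.

Either condition in the lemma forces $M$ to be nonzero at every $(t,n+1-t)$. It remains to show that, in this case, the cells outside the staircase do not affect $r_M$. Take an antidiagonal that leaves the staircase. Let $(a,b)$ and $(a',b')$ be its first and last cells with coordinate sum at least $n+1$. The cells before $(a,b)$ lie above row $n+1-b$, and the cells after $(a',b')$ lie left of column $n+1-a'$. So we may replace the part from $(a,b)$ to $(a',b')$ by the cells $(t,n+1-t)$ with $n+1-b \leq t \leq a'$. We remove at most $a'-a+1$ cells and insert at least that many, all within $[a'] \times [b]$.
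\end{proof}

Next we give a parallel recursion for $\kappa_m$.

\begin{defn}
Let $S \subset \Z_{>0}$ be finite and let $\beta$ be a weak composition. For each positive $m < \max S$ with $m \notin S$, let $m^+$ be the smallest element of $S$ above $m$. We say that $m$ \definition{marks} the first entry of $\beta$ whose value lies in $[m,m^+)$, if there is one. To obtain $S * \beta$, decrease each entry of $\beta$ by its number of marks and then prepend $\max S$.
\end{defn}

An entry of value $v$ that is marked by $m$ is marked by all of $m, m+1, \dots, v$. Hence
\begin{equation}
\label{EQ: Mark}
\text{an entry drops from at least $m$ to less than $m$ exactly when $m$ marks it.}
\end{equation}

\begin{lem}
\label{L: Type}
Let $A$ be any sequence of subsets of $[n]$, almost all empty. There is a unique $\type(A) \in \Z_{\geq 0}^n$ with $\kappa_m(A;i) = c_m(\type(A);i)$ for all $m,i$. Let $S = \{m : 1 \in A_m\}$, and obtain $A'$ from $A$ by deleting each $1$ and decreasing the other letters by one. Then $\type(A) = S * \type(A')$.
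\end{lem}
\begin{proof}
Uniqueness is clear. By induction on $n$, we may assume that $\beta = \type(A')$ exists. Separating the subsequences that use the letter $1$ from the others, we get
$$
\kappa_m(A;i+1) = \begin{cases}
c_m(\beta;i) & \text{if } m > \max S,\\
1 + c_m(\beta;i) & \text{if } m \in S,\\
\max\big(c_m(\beta;i),\ 1 + c_{m^+}(\beta;i)\big) & \text{otherwise.}
\end{cases}
$$
The last expression is $c_m(\beta;i)$ if $m$ marks one of the first $i$ entries, and is $1 + c_m(\beta;i)$ if not. By~\eqref{EQ: Mark}, the right hand side equals $c_m(S * \beta;i+1)$ in all three cases.
\end{proof}

\begin{exa}
For $A = ([5],\{2,3\},\{1\})$, we have $S = \{1,3\}$ and $A' = ([4],\{1,2\})$. The number $2$ marks the first entry of $\type(A') = (2,2,1,1)$, so $\type(A) = (3,1,2,1,1)$.
\end{exa}

Our last recursion runs along $k$-strings. A \definition{step function} is a map $g : \{0,\dots,n\} \to \Z$ with $g(0) = 0$ and increments in $\{0,1\}$. It is \definition{convex at $k$} if $2g(k) \leq g(k-1) + g(k+1)$, and \definition{concave at $k$} if the reverse weak inequality holds.

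\begin{lem}
\label{L: Step}
Let $f, f^\circ, g, g^\circ$ be step functions with $f = f^\circ$ and $g = g^\circ$ away from $k$. Suppose $f^\circ$ and $g^\circ$ are convex at $k$, and $g$ is concave at $k$. Then $f \leq g$ if and only if $f^\circ \leq g^\circ$.
\end{lem}
\begin{proof}
Any step function $\varphi$ satisfies
$$
\max\big(\varphi(k-1), \varphi(k+1)-1\big) \leq \varphi(k) \leq \min\big(\varphi(k-1)+1, \varphi(k+1)\big).
$$
The left inequality is an equality in the convex case, and the right one in the concave case. So each of the two conditions holds exactly when $f \leq g$ away from $k$.
\end{proof}

\begin{lem}
\label{L: String}
Fix a position in a word. Let $f(i)$ be the largest length of a strictly increasing subsequence with letters at most $i$ in the suffix starting there. Define $f^\circ$ in the same way for the bottom of the $k$-string of the word. Then $f = f^\circ$ away from $k$, and $f^\circ$ is convex at $k$.
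\end{lem}
\begin{proof}
The two words differ only in the letters $k$ and $k+1$, so $f(i) = f^\circ(i)$ for $i < k$. An interval of positions contains a $k$ followed by a $k+1$ if and only if it contains a matched pair. This condition is the same for both words. So is the condition that the interval contains a letter from $\{k,k+1\}$. Thus the part of an increasing subsequence in $\{k,k+1\}$ can be replaced by an equally long part in the other word, and $f(i) = f^\circ(i)$ for $i > k$.

If $f^\circ(k) > f^\circ(k-1)$, a subsequence attaining $f^\circ(k)$ ends in $k$. In the bottom word, this $k$ is matched with a later $k+1$. Hence $f^\circ(k+1) > f^\circ(k)$.
\end{proof}

Lemma~\ref{L: String} applies to $\kappa_m(A;\cdot)$ by definition. It also applies to $r_M(\cdot,j)$, because the antidiagonals in the first $j$ columns of $M$ correspond to the strictly increasing subsequences in a suffix of its word.

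As a first consequence, $\kappa_m$ computes the right key. This is close to the scanning method of Willis~\cite{Wil}.

\begin{prop}
\label{P: Key}
Every tableau $A$ has $\type(A) = \key(A)$. Hence $\Tab(\alpha)$ is the set of tableaux with $\key(A) = \alpha$.
\end{prop}
\begin{proof}
By~\eqref{EQ: Tableau}, $\type(A)$ is a rearrangement of $\key(A)$. Let $D'(\alpha)$ be the set of tableaux with $\type(A) \preceq \alpha$. Since $\preceq$ is a partial order, it suffices to show $D'(\alpha) = D(\alpha)$ for all $\alpha$. We check the recursion in Theorem~\ref{T: Demazure}.

If $\alpha$ is weakly increasing, each $R_m(\alpha)$ is a final segment of $[n]$. Then $|A_m \cap [i]| \leq \kappa_m(A;i) \leq c_m(\alpha;i)$ forces $A_m = R_m(\alpha)$, and this tableau has type $\alpha$.

If $\alpha_k < \alpha_{k+1}$, then $c_m(\alpha;\cdot)$ is convex at $k$ and $c_m(s_k\alpha;\cdot)$ is concave at $k$. By Lemmas~\ref{L: Step} and~\ref{L: String}, $D'(s_k\alpha)$ is the union of the $k$-strings whose bottoms lie in $D'(\alpha)$. It also contains $D'(\alpha)$. So it consists of the tableaux $f_k^p(A)$ with $A \in D'(\alpha)$ and $p \geq 0$.
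\end{proof}

\section{Proof of main theorems}
\label{S: Proofs}

We begin with the statement about arbitrary pipedreams.

\begin{proof}[Proof of Theorem~\ref{T: RSK}]
Put $G_m(i,j) := \kappa_m(A;i) + \kappa_m(B;j) - |A_m|$ and $\Psi_M := \max_m G_m$. Since $G_m = 0$ for large $m$, \eqref{EQ: Tableau} shows that $\Psi_M$ is a step function in each variable. So is $r_M$. We claim that for all $M$ and all $v \in S_n$,
\begin{equation}
\label{EQ: Closed}
r_M \leq r_v \iff \Psi_M \leq r_v.
\end{equation}

We use downward induction on $\inv(v)$. For the longest permutation, $r_v(i,j) = \max(i+j-n,0)$. The two conditions then say that $r_M$ and $\Psi_M$, respectively, vanish at every $(i,n-i)$. They are equivalent by Theorem~\ref{T: Staircase} and Proposition~\ref{P: Key}.

Suppose \eqref{EQ: Closed} holds for $v$, and $v(k) > v(k+1)$. For each $j$, the function $r_v(\cdot,j)$ is convex at $k$, the function $r_{vs_k}(\cdot,j)$ is concave at $k$, and they agree away from $k$. Let $M^\circ$ be the bottom of the $k$-string of $M$. By Lemma~\ref{L: String}, $r_{M^\circ}(\cdot,j)$ is convex at $k$ and agrees with $r_M(\cdot,j)$ away from $k$. By~\eqref{EQ: Bicrystal} and the same lemma, this also holds for $\Psi_{M^\circ}$ and $\Psi_M$, as a maximum of convex functions is convex. Using Lemma~\ref{L: Step} twice, we get
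$$
r_M \leq r_{vs_k} \iff r_{M^\circ} \leq r_v \iff \Psi_{M^\circ} \leq r_v \iff \Psi_M \leq r_{vs_k}.
$$
This proves~\eqref{EQ: Closed}.

By Lemma~\ref{L: Antidiagonal}, we must show that $r_M = r_w$ if and only if $\Psi_M = r_w$. Schensted's theorem and~\eqref{EQ: Tableau} give $r_M(n,n) = |A_1| = \Psi_M(n,n)$. If $|A_1| < n$, both conditions fail. So assume $|A_1| = n$. Then $M$ is nonzero at every $(t,n+1-t)$, and Lemma~\ref{L: Antidiagonal} gives $r_M = r_v$ for some $v \in S_n$.

We check that $\Psi_M$ also comes from a permutation. Suppose its maximum is attained by $m$ at $(i-1,j)$ and by $m'$ at $(i,j-1)$. If $m \leq m'$, then $R_{m'}(\type(A)) \subseteq R_m(\type(A))$, so
$$
G_m(i,j) - G_m(i-1,j) \geq G_{m'}(i,j-1) - G_{m'}(i-1,j-1).
$$
It follows that
$$
\Psi_M(i,j) - \Psi_M(i-1,j) - \Psi_M(i,j-1) + \Psi_M(i-1,j-1) \geq 0.
$$
If $m > m'$, the same follows using $B$. Since $\Psi_M(i,n) = i$ and $\Psi_M(n,j) = j$, these nonnegative integers form a permutation matrix. Thus $\Psi_M = r_{v'}$ for some $v' \in S_n$. Applying~\eqref{EQ: Closed} to $v$ and to $v'$ gives $\Psi_M = r_M$.
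\end{proof}

To recover two tableaux from a top pipedream, we sort its holes as in the first step of the matrix-ball construction~\cite{Ful, Vie}.

\begin{defn}
The \definition{depth} of a hole of $P$ is the largest length of a sequence of distinct holes that starts with it, in which each hole is weakly southeast of the previous one. Let $A_m(P)$ and $B_m(P)$ be the sets of rows and of columns that contain a hole of depth $m$.
\end{defn}

No hole is weakly southeast of another hole of the same depth. Therefore
\begin{equation}
\label{EQ: Layers}
\Hole(P) = \bigsqcup_{m \geq 1} \Anti\big(A_m(P), B_m(P)\big).
\end{equation}
The numbers displayed in Example~\ref{E: Top} are the depths.

\begin{prop}
\label{P: Depth}
Every $P \in \PD(w)$ has at least $|\lev(w)|$ holes. If it has exactly that many, then $A(P) \in \Tab(\lev(w))$ and $B(P) \in \Tab(\lev(w^{-1}))$.
\end{prop}

The first assertion is the degree bound of~\cite{PSW}. We prove both assertions together in \S\ref{S: Proof of Prop}.

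\begin{proof}[Proof of Theorem~\ref{T: Top}]
Let $\mathcal{T} = \Tab(\lev(w)) \times \Tab(\lev(w^{-1}))$, and let $\mathcal{P}$ be the set of $P \in \PD(w)$ with exactly $|\lev(w)|$ holes. By Proposition~\ref{P: Depth} and~\eqref{EQ: Layers}, the map $P \mapsto (A(P),B(P))$ is an injection $\mathcal{P} \to \mathcal{T}$.

Now take $(A,B) \in \mathcal{T}$. These are tableaux of the same shape, so $(A,B) = \RSK(M)$ for a matrix $M$ whose entries sum to $|\lev(w)|$. By Lemma~\ref{L: Rank from levels} and Theorem~\ref{T: RSK}, the nonzero cells of $M$ in the staircase are the holes of some $P \in \PD(w)$. There are at least $|\lev(w)|$ of them. So $M$ is the indicator matrix of $\Hole(P)$, and $P \in \mathcal{P}$. This gives an injection $\mathcal{T} \to \mathcal{P}$.

Both sets are finite, so $P \mapsto (A(P),B(P))$ is a bijection. By~\eqref{EQ: Layers}, its inverse is $(A,B) \mapsto P(A,B)$. Finally, the sets $R_m(\alpha)$ are nested, so $(R_1(\alpha),R_2(\alpha),\dots) \in \Tab(\alpha)$ for every $\alpha$. Thus $\mathcal{P}$ is nonempty, and by Proposition~\ref{P: Depth} it is the set of top pipedreams.
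\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: Maximal}]
Apply Theorem~\ref{T: Top} with $A_m = R_m(w)$ and $B_m = R_m(w^{-1})$. The resulting pipedream has $\lev(w)_i$ holes in row $i$ and $\lev(w^{-1})_j$ holes in column $j$. Its row and column weights are therefore $\rajcode(w)$ and $\rajcode(w^{-1})$. By Theorem~\ref{T: PSW}, only the maximal pipedream has these weights.
\end{proof}

The following observation is used both for Corollary~\ref{C: Atom} and in \S\ref{S: Proof of Prop}.

\begin{lem}
\label{L: Max}
Let $v$ be a permutation and $A \in \Tab(\lev(v))$. Then $\max A_m = \max R_m(v)$ for all $m$.
\end{lem}
\begin{proof}
We use downward induction on $m$, and may assume $R_m(v) \neq \emptyset$. Let $p = \max R_m(v)$. A point of level above $m$ has a point of level $m$ below it. So by the inductive hypothesis, all letters of $A_{m+1}, A_{m+2}, \dots$ are less than $p$. We have $\kappa_m(A;p) = |A_m| > \kappa_m(A;p-1)$. Hence a subsequence attaining $\kappa_m(A;p)$ ends in $p$. It must then lie within $A_m$, and so it is all of $A_m$.
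\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: Atom}]
Row $i$ of $P(A,B)$ has $n+1-i-|\{m : i \in A_m\}|$ crossings, and similarly for columns. The two formulas follow from Theorem~\ref{T: Top}, Proposition~\ref{P: Key} and~\eqref{EQ: Atom}.

Now take any $\gamma \in \Z_{\geq 0}^p$. Put $d = 1 + \max_i \gamma_i$, $n = p+d$ and
$$
\alpha = (\gamma_1+1, \dots, \gamma_p+1, d, d-1, \dots, 1).
$$
Define $w$ by writing $n, n-1, \dots, 1$ first in the positions of the $1$s of $\alpha$ from left to right, then in the positions of the $2$s, and so on. Increasing subsequences of $w$ correspond to strictly decreasing subsequences of $\alpha$, so $\lev(w) = \alpha$.

Let $A \in \Tab(\alpha)$. Then $A_1 = [n]$. For $m \leq d$, the set $A_m$ has at least $d+1-m$ elements above $p$, because $|A_m \cap [p]| \leq c_m(\alpha;p)$. By Lemma~\ref{L: Max}, these elements are $p+1, \dots, p+d+1-m$. So $A \mapsto (A_2 \cap [p], A_3 \cap [p], \dots)$ is an injection $\Tab(\alpha) \to \Tab(\gamma)$.

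Conversely, restore the forced letters to an element of $\Tab(\gamma)$. The result $A$ has the required values $\kappa_m(A;i)$ for $i \leq p$. For $i > p$, we have
$$
|A_m \cap [i]| \leq \kappa_m(A;i) \leq \kappa_m(A;p) + |A_m \cap (p,i]| = |A_m \cap [i]| = c_m(\alpha;i).
$$
So the map is a bijection, and the sums~\eqref{EQ: Atom} for $\alpha$ and $\gamma$ differ by a monomial factor.
\end{proof}

\section{Proof of Proposition~\ref{P: Depth}}
\label{S: Proof of Prop}

We return to the notation $P$, $P'$, $u$ and $h_1 < \cdots < h_s = n$ of \S\ref{S: Recursion}. Write $\ell(q)$ for the level of a point $q$ of $u$. For $h \in [n]$, let
$$
\mu(h) := 1 + \max\{\ell(q) : q \text{ is a point of $u$ in a column} \geq h\}.
$$
Then $\mu(h_1) \geq \cdots \geq \mu(h_s) = 1$. Put $S := \{\mu(h_1), \dots, \mu(h_s)\}$. The next lemma connects the recursions of Lemmas~\ref{L: Row} and~\ref{L: Type}.

\begin{lem}
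\label{L: Level bound}
We have $|S * \lev(u)| = |\lev(u)| + |S|$, and $\lev(w) \leq S * \lev(u)$ entrywise.
\end{lem}
\begin{proof}
Every positive integer below $\max S$ is the level of a point of $u$. So the total number of marks is $\max S - |S|$, which gives the first statement.

Lemma~\ref{L: Row} moves points only within their rows. We may therefore identify the points of $w$ other than $(1,h_1)$ with the points of $u$. Let $\nu(q)$ be the entry of $S * \lev(u)$ indexed by the row of $q$. Since $1 \in S$, \eqref{EQ: Mark} gives $\nu(q) \geq 1$. It thus suffices to show that $\nu(p) > \nu(q)$ whenever $p$ is northwest of $q$ in $w$.

If $p = (1,h_1)$, then $q$ was in a column at least $h_1$ before the moves. Hence $\nu(q) \leq \ell(q) < \mu(h_1) = \nu(p)$.

Now let $p$ be a point of $u$. A record passes only points that are lower than itself, so $q$ did not pass $p$. Thus $p$ is northwest of $q$ in $u$ as well, and $\ell(p) > \ell(q) \geq \nu(q)$. Suppose for contradiction that $\nu(p) \leq \nu(q)$, and let $m = \ell(q)+1$. Then $\nu(p) < m \leq \ell(p)$, so $m$ marks $p$ by~\eqref{EQ: Mark}. This means that there is $t$ with
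$$
m^+ = \mu(h_t) > m > \mu(h_{t+1}),
$$
and that $p$ is the highest point of $u$ with level in $[m,m^+)$.

We claim that $p$ and $q$ lie in block $t$. Some point of level $m^+ - 1$ lies in a column at least $h_t$. Following a longest increasing subsequence from it, we find a point $p'$ of level $\ell(p)$ in such a column. The point $p$ is weakly higher than $p'$ and has the same level, so it is weakly to the right of $p'$. On the other hand, $\ell(q) = m-1 \geq \mu(h_{t+1})$, so $q$ lies left of column $h_{t+1}$. As $p$ is left of $q$, the claim follows.

All points of block $t$ have level less than $m^+$. A point of this block that is higher than $p$ and left of $q$ would be northwest of $q$. Its level would lie in $[m,m^+)$, contrary to the description of $p$. Hence $p$ is the highest point of block $t$ weakly left of $q$. So $p$ is a record, $q$ is not, and no record lies in the columns between them. By Lemma~\ref{L: Row}, $p$ moves to the right of $q$. This contradicts our assumption that $p$ is northwest of $q$ in $w$.
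\end{proof}

\begin{exa}
In Example~\ref{E: Row}, we have $\lev(u) = (2,2,1,1)$, $\mu(1) = 3$ and $\mu(5) = 1$. Here $S * \lev(u) = (3,1,2,1,1)$ equals $\lev(w)$.
\end{exa}

\begin{proof}[Proof of Proposition~\ref{P: Depth}]
We induct on $n$, the case $n = 1$ being clear. For $n \geq 2$, the inductive hypothesis and Lemma~\ref{L: Level bound} give
$$
|\Hole(P)| = |\Hole(P')| + s \geq |\lev(u)| + |S| = |S * \lev(u)| \geq |\lev(w)|.
$$
Suppose equality holds throughout. Then:
\begin{itemize}
\item $P'$ has $|\lev(u)|$ holes, so $A(P') \in \Tab(\lev(u))$ and $B(P') \in \Tab(\lev(u^{-1}))$;
\item $|S| = s$, so $\mu(h_1) > \cdots > \mu(h_s)$;
\item $\lev(w) = S * \lev(u)$.
\end{itemize}

A hole below row $1$ has the same depth in $P$ as in $P'$. By Lemma~\ref{L: Max} applied to $u^{-1}$, the largest depth of such a hole in a column at least $h$ is
$$
\max\{m : \max B_m(P') \geq h\} = \max\{m : \max R_m(u^{-1}) \geq h\} = \mu(h) - 1.
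$$
Since the numbers $\mu(h_t)$ strictly decrease, downward induction on $t$ shows that $(1,h_t)$ has depth $\mu(h_t)$. Thus $\{m : 1 \in A_m(P)\} = S$, and Lemma~\ref{L: Type} gives
$$
\type(A(P)) = S * \type(A(P')) = S * \lev(u) = \lev(w).
$$
In particular, $|A_m(P)| \leq \kappa_m(A(P);n) = |R_m(w)|$ for each $m$. Both sides sum over $m$ to $|\lev(w)|$, so they are equal. Hence $A(P) \in \Tab(\lev(w))$.

This argument used the inductive hypothesis only in size $n-1$. It therefore applies equally to the transpose of $P$, which lies in $\PD(w^{-1})$ and has $|\lev(w^{-1})|$ holes. Transposition preserves depths, so $B(P) \in \Tab(\lev(w^{-1}))$.
\end{proof}

\end{document}
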